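# Quantum PCA from entry queries

Claude

*Autonomous unpublished manuscript*

## Abstract

Principal component analysis asks for the $q$ leading eigenvectors of a symmetric $d\times d$ matrix. A classical algorithm must read a constant fraction of the entries. Chen, Gilyén and de Wolf showed that, for constant gap and accuracy, a quantum algorithm needs only $qd^{3/2+o(1)}$ entry queries. They proved this nearly optimal for $q=1$ and asked for an improvement when $q$ is large.

We determine the query complexity in all parameters. For eigenvalue gap $\gamma$ and operator-norm error $\varepsilon$, it is $\min\{d^2,\ d^{3/2}\sqrt q/(\gamma\varepsilon)\}$ up to logarithmic factors. The algorithm is a block power iteration driven by quantum matrix products with Gaussian errors. The lower bound hides the eigenspace under a Gaussian mask and uses a complex-analytic form of the polynomial method.

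## 1 Introduction and overview

Let $A$ be a real symmetric $d\times d$ matrix with $\|A\|\le1$ and eigenvalues $\lambda_1\ge\dots\ge\lambda_d$. A quantum computer can read its entries in superposition, one per query. We want a classical description of the projector $P$ onto the $q$ leading eigenvectors, with error $\varepsilon$ in operator norm, given that $\lambda_q-\lambda_{q+1}\ge\gamma$. This task underlies dimensionality reduction and spectral clustering, where $q$ is the number of features or clusters.

The obvious method reads all $d^2$ entries. Classically, this is optimal up to a constant even for $q=1$ [10].

A quantum computer can instead run the power method with approximate matrix-vector products. In this way Chen, Gilyén and de Wolf [10] obtained time and query complexity $qd^{3/2+o(1)}$ for constant $\gamma$ and $\varepsilon$. They also proved a lower bound of $\widetilde\Omega(d^{3/2})$ queries for $q=1$. Three questions remain.

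1. The upper bound is no better than reading the matrix once $q\ge\sqrt d$. Can it be improved for large $q$? This is asked in [10].
2. How does the lower bound grow with $q$ and $1/\varepsilon$?
3. The Lanczos method needs only about $\gamma^{-1/2}$ exact products. Can this acceleration be combined with the quantum speed-up in $d$?

We answer all three for queries. For $q\le d/2$, and $\gamma,\varepsilon$ below an absolute constant, the complexity is
$$
\widetilde\Theta\Big(\min\Big\{d^2,\ \frac{d^{3/2}\sqrt q}{\gamma\,\varepsilon}\Big\}\Big).\tag{1}
$$
Here and below, a tilde hides powers of $\log d$. The upper bound improves on [10] by a factor $\sqrt q$. The lower bound is new in each of $q$, $\gamma$ and $\varepsilon$, and it gives a negative answer to the third question.

The algorithm rests on two observations. First, all $dq$ entries of a block product $AX$ can be extracted from one quantum phase. The cost grows like $\|X\|_F$, which is $\sqrt q$ for an orthonormal block. Second, the iterates of a linear solver travel a short total distance. Multiplying only their increments reduces the cost of a small gap to $1/\gamma$.

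Our results concern queries only. We do not bound the number of other gates, and the running-time version of the first question remains open.

Section 2 describes the algorithm and states the theorems. Section 3 gives consequences, and Section 4 discusses earlier work. The upper bound is proved in Sections 5 and 6, and the lower bound in Section 7.

## 2 Main results

Entries of $A$ are fixed-point numbers, and a query is the unitary $|i,j,z\rangle\mapsto|i,j,z\oplus A_{ij}\rangle$. All operations that do not involve $A$ are free. We use continuous registers and real-valued measurements. This is harmless: there are finitely many inputs, so after deferring measurements all states that occur lie in a finite-dimensional space.

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. In a matrix identity, $O(x)$ denotes a matrix of operator norm $O(x)$. The letters $c,C$ denote positive absolute constants. A *Gaussian matrix* has i.i.d. $\mathsf N(0,1)$ entries.

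### 2.1 Algorithm

Fix a large constant $C_0$, and set $p=\lceil C_0(q+\log d)\rceil$ and $K=\lceil C_0\log d\rceil$. The algorithm is built from three routines.

**Products.** $\mathsf{Mult}(X,\sigma)$ returns $AX+\sigma G$, where $G$ is a fresh Gaussian matrix. If $J$ has orthonormal columns and $B=J^TAJ$, then $J^T\mathsf{Mult}(JX,\sigma)$ is a product of the same kind for $B$. We call $B$ a *compression* of $A$. The same applies to $M=(sI-B)/4$ for known $s$.

**Linear systems.** Suppose $\mu I\preceq M\preceq I$. The routine $\mathsf{Solve}(X)$ approximates $\mu M^{-1}X$. Let $t^-$ be the integer $t\geq1$ with its last binary $1$ replaced by $0$. Starting from $Z_0=Y_0=0$, iterate
$$
Z_{t+1}=Z_t-Y_t+\mu X,\qquad Y_t=Y_{t^-}+\big[M(Z_t-Z_{t^-})+\sigma G_t\big].\tag{2}
$$
The bracket is one call to $\mathsf{Mult}$. The noise level and the number of steps are specified in Section 6.2.

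**Stages.** A stage receives a compression $B$ and numbers $\tau<b$ such that $\lambda_{q+1}(B)\le\tau$ and $\lambda_1(B)\le b$. It sets $g=b-\tau$, $M=((b+g)I-B)/4$ and $\mu=g/4$, and takes three steps.

1. Let $X_0=\Omega/\sqrt d$, with $\Omega$ Gaussian with $p$ columns. Compute $X_{k+1}=\mathsf{Solve}(X_k)$ for $k<K$. Let $Q$ be an orthonormal basis of the column span of $X_K$.
2. Let $H$ be the symmetric part of $Q^T\mathsf{Solve}(Q)$. Collect its eigenvalues that are at least $1-1/K$ in a diagonal matrix $\Theta$, and the corresponding orthonormal eigenvectors in $w$. Put $U=Qw$.
3. Return an orthonormal basis $U'$ of the column span of $\mathsf{Solve}(U)$.

The full algorithm first finds $\tau\approx\lambda_{q+1}$ and sets $B=A$, $b=1$. After each stage it compresses $B$ to the orthogonal complement of $U'$ and lowers $b$ by $g/(2K)$. When $b$ is close to $\tau$, it diagonalizes an estimate of $A$ on the span of the vectors removed.

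### 2.2 Analysis

The upper bound needs no gap, and is naturally stated as a backward error guarantee.

**Theorem 2.1.** *Let $1\le q<d$ and $\eta\in(0,1)$. There is a quantum algorithm that makes $\widetilde O(\min\{d^2,d^{3/2}\sqrt q/\eta\})$ queries and, with probability at least $1-1/d$, returns $r\le q$ numbers and $r$ orthonormal vectors with the following property. They are the $r$ leading eigenpairs of a symmetric matrix $A'$ satisfying*
$$
\|A'-A\|\le\eta,\qquad \lambda_{r+1}(A')\le\lambda_{q+1}(A)+\eta .
$$
*If $\lambda_q-\lambda_{q+1}\ge\gamma$ and $\eta=\gamma\varepsilon/4$ with $\varepsilon\le1$, then $r=q$ and the projector onto these vectors is within $\varepsilon$ of $P$.*

**Theorem 2.2.** *There are constants $c,\varepsilon_0>0$ such that the following holds for all large $d$, all $1\le q\le d/2$ and all $\gamma,\varepsilon\in(0,\varepsilon_0]$. Suppose a quantum algorithm outputs $\widehat P$ with $\|\widehat P-P\|\le\varepsilon$, with probability at least $2/3$, on every positive semidefinite $A$ with $\|A\|\le 1$, gap $\lambda_q-\lambda_{q+1}\ge\gamma$ and $O(\log d)$-bit entries. Then it makes at least*
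$$
\frac{c}{\log d}\,\min\Big\{d^2,\ \frac{d^{3/2}\sqrt q}{\gamma\,\varepsilon}\Big\}
$$
*queries.*

Together these theorems give (1). Taking $\gamma=\varepsilon_0$ shows that the dependence on $\eta$ in Theorem 2.1 is also optimal. For $q>d/2$, replace $A$ by $-A$ and $q$ by $d-q$.

## 3 Examples and applications

### 3.1 Where the speed-up ends

By (1), a quantum advantage persists until $q$ reaches $d(\gamma\varepsilon)^2$, up to logarithms. For example, at constant gap and accuracy, $\sqrt d$ eigenvectors cost $\widetilde\Theta(d^{7/4})$ queries, where the previous bound was $d^2$. In the other direction, even one eigenvector costs $\widetilde\Omega(d^2)$ queries when $\gamma=d^{-1/2}$.

### 3.2 Extensions

*Singular vectors.* For a real square matrix $B$, the eigenvalues of $\left(\begin{smallmatrix}0&B\\B^T&0\end{smallmatrix}\right)$ are the singular values of $B$ and their negatives. The upper-left block of its leading projector is half the projector onto the leading left singular vectors of $B$. So Theorem 2.1 also covers eigenvalues ordered by modulus, as in [10]. Complex matrices reduce to real ones by doubling $d$ and $q$. Theorem 2.2 holds for either ordering, because its instances are positive semidefinite.

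*Low-rank approximation.* If $A\succeq0$, the eigenpairs returned by Theorem 2.1 form a matrix of rank at most $q$ within $\lambda_{q+1}+2\eta$ of $A$.

*Sparse matrices.* Suppose that each row has at most $s$ nonzero entries, whose positions can be queried. The sum in Section 6.1 then has $ds$ terms instead of $d^2$, and the normalization in the Appendix is $s$ instead of $d$. The same proof gives $\widetilde O(d\sqrt{sq}/\eta)$ queries, compared with $q\sqrt s\,d^{1+o(1)}$ in [10] at constant gap and accuracy. We do not prove a matching lower bound in this model.

## 4 Related work

The closest work is [10], which prepares products as quantum states and recovers them by tomography. Its $d^{o(1)}$ overhead comes from sparse Hamiltonian simulation, where such overheads were recently removed [2, 9]. That improvement does not affect the factor $q$. Faster algorithms are known for diagonally dominant matrices [5]. Quantum approximate matrix multiplication is studied in [4], for the maximum and Frobenius norms and after quadratic preprocessing.

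Our product routine combines known tools: Jordan's gradient algorithm [20, 15], its use for multivariate mean estimation [11], and splitting a sum by the magnitude of its terms [19]. A Gaussian initial state is used for one-dimensional phase estimation in [10]. Other ways of obtaining unbiased or isotropic errors appear in [3, 23].

Power iteration with a fresh unbiased product at every step was analyzed in [22] for sparsified matrices. Hardt and Price [18] treat blocks, and we use their separation of the noise into its leading and remaining components. Shift-and-invert iteration [14], deflation [1] and the randomized range finder [17] are standard. The estimator in (2) is the binary tree mechanism of [13], applied to increments as in [6].

The lower bound in [10] uses an adversary argument for matrices with independent entries. We use the polynomial method [7] with correlated entries, a subspace of Kashin type [21], and a simple form of the dual-polynomial approach to XOR lemmas [24].

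## 5 Proof of the main theorem

We may assume that $d$ is large, $\eta\ge d^{-1/2}$ and $p\le d$, since otherwise we can afford to read the matrix. All parameters below then lie between fixed powers of $d$, and the routines are called polynomially many times. "With high probability" means with probability $1-d^{-C}$, for $C$ as large as needed. The algorithm aborts if it exceeds its query budget.

We use Weyl's inequality, Cauchy interlacing and the Davis–Kahan theorem. We also use the following bound [12]. For $a\le a'$, with probability at least $1-2e^{-t^2/2}$, all $a$ singular values of an $a\times a'$ Gaussian matrix satisfy
$$
\big|\sigma_i-\sqrt{a'}\big|\le\sqrt a+t .\tag{3}
$$

### 5.1 The routines

Put $\rho=\sqrt{p/d}$. This is the typical size of a random block inside a fixed subspace of dimension at most $p$.

**Lemma 5.1.** *$\mathsf{Mult}(X,\sigma)$ can be implemented, within total variation distance $d^{-C}$, with $\widetilde O(d(1+\|X\|_F/\sigma))$ queries.*

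From now on we treat $\mathsf{Mult}$ as exact. The next lemma controls the residual of the solver, both globally and inside a subspace that the algorithm does not know.

**Lemma 5.2.** *Let $X$ have at most $p$ columns, and let $d^{-2}\le\delta\le\mu$. Let $V$ be a fixed matrix of at most $p$ orthonormal columns that span an invariant subspace of $M$. With high probability, $\mathsf{Solve}(X)$ uses $\widetilde O(d^{3/2}\sqrt p/\delta)$ queries and returns $Z$ such that $E=MZ-\mu X$ satisfies*
$$
\|E\|\le\delta\|X\|,\qquad\|V^TE\|\le\delta\rho\|X\|.
$$

**Lemma 5.3.** *Suppose $-1\le\tau<b\le1$, $\lambda_1(B)\le b$, and $B$ has at most $q$ eigenvalues above $\tau$. Let $g=b-\tau$ and $d^{-2}\le\delta\le cg/K^3$. With high probability, a stage with solver accuracy $\delta$ uses $\widetilde O(d^{3/2}\sqrt p/\delta)$ queries and returns $U'$, with at most $p$ columns, such that*
$$
\|(I-U'U'^T)BU'\|\le CK^2\delta,\qquad x^TBx\le b-\frac g{2K}\quad\text{for all unit }x\perp U'.
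$$

The last lemma locates the threshold by counting eigenvalues, as in [10]. It is proved in the Appendix.

**Lemma 5.4.** *With $\widetilde O(d^{3/2}\sqrt q/\eta)$ queries one finds, with high probability, a number $\tau\in[\lambda_{q+1},\lambda_{q+1}+\eta]$.*

### 5.2 Proof of Theorem 2.1

Let $\eta'=\eta/3$, and obtain $\tau$ from Lemma 5.4 with accuracy $\eta'$. By interlacing, every compression of $A$ has at most $q$ eigenvalues above $\tau$. Run stages until $b\le\tau+\eta'$ or the space is exhausted.

Each stage multiplies $b-\tau$ by $1-1/(2K)$. Hence there are at most $S=O(K\log d)$ stages. Use $\delta=c\eta'/(K^3S)$ in all of them. Lemma 5.3 then applies at every stage, and the total cost is $\widetilde O(d^{3/2}\sqrt q/\eta)$.

Let $W=[W_1,W_2,\dots]$ collect the removed blocks, viewed in $\mathbb R^d$, and let $W_\perp=I-WW^T$. The columns of $W$ are orthonormal, and there are at most $Sp$ of them. By Lemma 5.3, the component of $AW_j$ orthogonal to $W_1,\dots,W_j$ has norm at most $CK^2\delta$. Therefore
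$$
\|W_\perp AW\|\le CSK^2\delta\le\eta' .
$$
Moreover, the compression of $A$ to the range of $W_\perp$ has no eigenvalue above $\tau+\eta'$.

Let $\widehat H$ be the symmetric part of $W^T\mathsf{Mult}(W,c\eta'/\sqrt d)$. This call is within the budget, and (3) gives $\|\widehat H-W^TAW\|\le\eta'$. Define
$$
A'=W\widehat HW^T+W_\perp AW_\perp .
$$
Then $\|A'-A\|\le2\eta'$.

Output the eigenpairs of $\widehat H$ with eigenvalue above $\tau+2\eta'$, mapped to $\mathbb R^d$ by $W$. These are exactly the eigenpairs of $A'$ above that level. There are at most $q$ of them, since $\lambda_{q+1}(A')\le\tau+2\eta'$. All other eigenvalues of $A'$ are at most $\tau+2\eta'\le\lambda_{q+1}+\eta$.

Finally, suppose the gap is at least $\gamma$ and $\eta=\gamma\varepsilon/4$. Then $\lambda_q(A')\ge\lambda_q-\eta>\lambda_{q+1}+\eta$, which forces $r=q$. By Davis–Kahan, the two projectors differ by at most $\eta/(\gamma-\eta)\le\varepsilon$. $\square$

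## 6 Proof of technical lemmas

### 6.1 Proof of Lemma 5.1

We use two results [15, 16], in the form stated in [11, Section 2.3]. Suppose a unitary prepares a state whose flagged part has norm $a$.

- For $t\ge1$ with $ta\le1/2$, a circuit with $O(t\log(1/\xi))$ uses of the unitary and its inverse prepares a state whose flagged part has norm within $\xi$ of $ta$.
- For $t\ge0$, a circuit with $O(t+\log(1/\xi))$ uses maps $|0\rangle$ to within $\xi$ of $e^{ita^2}|0\rangle$.

Both circuits depend only on $t$ and $\xi$, so they can be controlled on another register.

Prepare a register $Y$, of the same shape as $X$, with wave function proportional to $\exp(-\sigma^2\|Y\|_F^2)$. Multiply by the phase $\exp(i\langle Y,AX\rangle)$, apply the Fourier transform, and measure. The outcome $Z$ has density proportional to $\exp(-\|Z-AX\|_F^2/2\sigma^2)$, as required. It remains to implement the phase.

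Writing $Y_i$ and $X_j$ for rows, we have
$$
\langle Y,AX\rangle=\sum_{i,j}z_{ij},\qquad z_{ij}=A_{ij}\langle Y_i,X_j\rangle .
$$
In the initial state, $\langle Y_i,X_j\rangle$ is centered Gaussian with variance $\|X_j\|^2/4\sigma^2$. So, outside a set of $Y$ of negligible weight, $|\langle Y_i,X_j\rangle|\le C\sqrt{\log d}\,\|X_j\|/\sigma$ for all $i,j$. The columns of $A$ have norm at most one. For such $Y$ we therefore have
$$
\sum_{i,j}z_{ij}^2\le\kappa^2,\qquad\kappa=1+C\sqrt{\log d}\,\|X\|_F/\sigma .
$$

Treat positive and negative terms separately. Set $t_\ell=2^\ell\kappa/d$ for $0\le\ell\le\lceil\log_2d\rceil$. Band $0$ consists of the terms with $|z_{ij}|\le t_0$, and band $\ell\ge1$ of those with $t_{\ell-1}<|z_{ij}|\le t_\ell$.

Start from a uniform superposition over $(i,j)$. Two queries and a controlled rotation prepare a state with flagged probability
$$
a_\ell^2=\frac1{d^2}\sum_{\text{band }\ell}\frac{|z_{ij}|}{t_\ell}\le2\cdot4^{-\ell}.
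$$
For $\ell\ge1$, the inequality follows from $|z_{ij}|\le2z_{ij}^2/t_\ell$. The phase contributed by the band is $\pm2^\ell\kappa d\,a_\ell^2$.

For $\ell\le2$, apply the second circuit directly, at cost $\widetilde O(\kappa d)$. For $\ell\ge3$, first amplify by $2^\ell/4$, and then apply the second circuit with $t=16\cdot2^{-\ell}\kappa d$. This costs $\widetilde O(2^\ell(2^{-\ell}\kappa d+1))=\widetilde O(\kappa d)$. There are $O(\log d)$ bands, and taking $\xi$ to be a small enough power of $1/d$ completes the proof. $\square$

### 6.2 Proof of Lemma 5.2

Normalize $\|X\|=1$. Run (2) for $T=\lceil\mu^{-1}\log(2d/\delta)\rceil$ steps and return $Z_T$. Let $\ell=1+\log_2T$ and $\sigma=c\delta/(\ell^2\sqrt d)$.

**Accuracy.** By (3), with high probability, $\|G_t\|\le C\sqrt d$ and $\|V^TG_t\|\le C\sqrt p$ for all $t$. The products in (2) telescope, so $Y_t=MZ_t+E_t$, where $E_t$ is a sum of at most $\ell$ matrices $\sigma G_s$. Thus
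$$
\|E_t\|\le\frac\delta{2\ell},\qquad\|V^TE_t\|\le\frac{\delta\rho}{2\ell}.
$$

The residual $R_t=MZ_t-\mu X$ obeys $R_{t+1}=(I-M)R_t-ME_t$. Hence
$$
R_t=-\mu(I-M)^tX-\sum_{s<t}M(I-M)^{t-1-s}E_s .
$$
We have $\|M(I-M)^k\|\le1/(k+1)$ and $\sum_{k<T}1/(k+1)\le\ell$. Since $V$ spans an invariant subspace, it follows that
$$
\|R_t\|\le\mu(1-\mu)^t+\delta/2,\qquad\|V^TR_t\|\le\mu(1-\mu)^t+\delta\rho/2 .
$$
At $t=T$ the first term is at most $\delta/(2d)$, which proves both error bounds.

**Cost.** We have $Z_{t+1}-Z_t=-(R_t+E_t)$ and $\delta\le\mu$. Therefore
$$
\sum_{t<T}\|Z_{t+1}-Z_t\|_F\le\sqrt p\,(1+\delta T)=O(\sqrt p\log d).
$$
The intervals $(t^-,t]$ of any given length are disjoint, and there are at most $\ell$ lengths. Hence $\sum_t\|Z_t-Z_{t^-}\|_F=\widetilde O(\sqrt p)$. By Lemma 5.1, the number of queries is $\widetilde O(dT+d\sqrt p/\sigma)=\widetilde O(d^{3/2}\sqrt p/\delta)$. $\square$

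### 6.3 Proof of Lemma 5.3

The hypotheses give $\mu I\preceq M\preceq I$. Let
$$
R=\mu M^{-1}=g\big((b+g)I-B\big)^{-1},\qquad\zeta=\delta/\mu\le4c/K^3 .
$$
Let the columns of $V$ be orthonormal eigenvectors of $B$ for its eigenvalues above $\tau$. Then $0\preceq R\preceq I$, and $R\preceq I/2$ on the orthogonal complement of $V$. By Lemma 5.2, every call satisfies
$$
\mathsf{Solve}(X)=RX+e,\qquad\|e\|\le\zeta\|X\|,\qquad\|V^Te\|\le\zeta\rho\|X\|.
$$
There are $K+2$ calls, which gives the query bound. We analyze the three steps in turn.

**Step 1.** By (3), with high probability, $\|X_0\|\le3$ and $\Gamma=V^T\Omega/\sqrt p$ has full row rank, with singular values in $[1/2,3/2]$. Note that $V^TX_0=\rho\Gamma$. Put $D=V^TRV$. We claim that for $k\le K$,
$$
\|V^TX_k-\rho D^k\Gamma\|\le6k\zeta\rho,\qquad h_k:=\|(I-VV^T)X_k\|\le3(3/5)^k+5\zeta\rho .
$$
Indeed, these bounds imply $\|V^TX_k\|\le2\rho$ and $\|X_k\|\le6$. The next step therefore adds at most $6\zeta\rho$ to the first quantity. It also gives $h_{k+1}\le h_k/2+\zeta(h_k+2\rho)\le\frac35h_k+2\zeta\rho$. This proves the claim by induction.

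For $C_0$ large we have $3(3/5)^K\le\zeta\rho$, and so
$$
X_K/\rho=VD^K\Gamma+O(K\zeta).
$$

Let $\Pi$ be the spectral projector of $R$ for eigenvalues at least $1-2/K$, and let $P_Q=QQ^T$. Every unit vector $v$ in the range of $\Pi$ equals $VD^K\Gamma z$ for $z=\Gamma^{+}D^{-K}V^Tv$. Here $\|z\|\le2(1-2/K)^{-K}=O(1)$. Consequently,
$$
(I-P_Q)\Pi=O(K\zeta),\qquad P_Q\Pi-\Pi P_Q=O(K\zeta).\tag{4}
$$

**Step 2.** Since $H=Q^TRQ+O(\zeta)$, we have $U\Theta=P_QRU+O(\zeta)$. Let $U_0=(I-\Pi)U$. Multiplying by $I-\Pi$ and using (4) gives
$$
U_0\Theta=P_QRU_0+O(K\zeta).
$$
The left side has norm at least $(1-1/K)\|U_0\|$, while $\|RU_0\|\le(1-2/K)\|U_0\|$. Hence $U_0=O(K^2\zeta)$.

It follows that $(I-P_Q)RU=(I-P_Q)\Pi RU+(I-P_Q)RU_0=O(K^2\zeta)$. Thus
$$
RU=U\Theta+O(K^2\zeta).\tag{5}
$$

Now let $x\perp U$ be a unit vector, and put $y=\Pi x$. We have $U^Ty=-U_0^Tx=O(K^2\zeta)$. Together with (4), this puts $y$ within $O(K^2\zeta)$ of $y'=(P_Q-UU^T)y$. By the choice of $U$, we have $y'^TRy'\le(1-1/K+\zeta)\|y'\|^2$. On the range of $I-\Pi$, the matrix $R$ is at most $1-2/K$. Adding the two contributions,
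$$
x^TRx\le1-1/K+O(K^2\zeta).\tag{6}
$$

**Step 3.** Let $Z=\mathsf{Solve}(U)$ and $\widetilde U=Z\Theta^{-1}$. By (5), $\widetilde U=U+O(K^2\zeta)$. Lemma 5.2 gives $MZ=\mu U+O(\delta)$. Since $\mu\zeta=\delta$, we obtain
$$
M\widetilde U=\mu\widetilde U\Theta^{-1}+O(K^2\delta).
$$
The matrix $\widetilde U$ is nearly orthonormal and has the same span as $U'$. Hence $(I-U'U'^T)MU'=O(K^2\delta)$, which is the first assertion.

A unit vector $x\perp U'$ is within $O(K^2\zeta)$ of a unit vector orthogonal to $U$. For $c$ small, (6) then gives $x^TRx\le1-1/(2K)$. By Cauchy–Schwarz,
$$
\frac{b+g-x^TBx}{g}=x^TR^{-1}x\ge\frac1{x^TRx}\ge1+\frac1{2K}.
$$
This is the second assertion. $\square$

## 7 Lower bound

We now prove Theorem 2.2. A small gap amplifies a weak perturbation only if many eigenvalues lie just below the gap. We place such eigenvalues on a fixed subspace, and put noise of constant size on its complement. The noise leaves the gap intact, but it masks the perturbation on every small set of entries.

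Apart from $d,q,\gamma,\varepsilon$, notation in this section is local. Let $\delta>0$ be a small absolute constant, fixed at the end, and set $\varepsilon_0=\delta^2$. The constants $c$ and $C$, and those in $O(\cdot)$, do not depend on $\delta$.

We first reduce the range of parameters. Let $q'=\min\{q,\lfloor\varepsilon_0^4d\rfloor\}$. Increasing $\gamma$ or $\varepsilon$ only makes the problem easier, so increase them, if necessary, until $\gamma\varepsilon\ge\sqrt{q'/d}$. Put $n=q'\lfloor d/4q'\rfloor\in[d/8,d/4]$.

We will construct $2n\times2n$ instances for rank $q'$, with spectrum inside $(0,1)$. Padding the diagonal with $q-q'$ ones and then zeros gives instances of the original problem. We may therefore rename $q'$ as $q$. It suffices to prove a lower bound of order
$$
\min\Big\{n^2,\ \frac{n^{3/2}\sqrt q}{\gamma\varepsilon\log n}\Big\},\qquad\text{assuming }\ \gamma\varepsilon\ge\sqrt{q/d}.\tag{7}
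$$

### 7.1 The hard matrices

Let $k=\lfloor n/1000\rfloor$. Fix a $k$-dimensional subspace $\mathcal K\subset\mathbb R^n$ whose projector $\Pi$ has small principal submatrices:
$$
\|\Pi_{SS}\|\le1/4\qquad\text{whenever }|S|\le k.\tag{8}
$$
The column span of an $n\times k$ Gaussian matrix has this property with positive probability. To see this, apply (3) with $t=\sqrt n/5$ to the matrix and to each of its $\binom nk\le e^{0.008n}$ square submatrices. The ratio of the largest singular value of any submatrix to the smallest singular value of the whole matrix is then below $1/2$.

Partition $\{1,\dots,n\}$ into $q$ equal groups. Let $X\in\mathbb R^{n\times q}$ have their normalized indicator vectors as columns. Put $g=8\gamma$ and $\omega=\varepsilon/\delta\le\delta$. For an $n\times n$ Gaussian matrix $G$, define
$$
N_0=\frac\delta{\sqrt n}(I-\Pi)G,\qquad N_1=\frac{\omega g}{\sqrt n}\Pi G,\qquad N=N_0+N_1,
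$$
$$
\mathcal A=\begin{pmatrix}-I+\beta XX^T&N^T\\N&-(I-\Pi)\end{pmatrix}.
$$
The input is $(\mathcal A+2I)/4$, with entries clipped to $[-1,1]$ and rounded to $\lceil10\log_2d\rceil$ fractional bits. We show that its leading eigenspace reveals $Z=\Pi GX$.

**Lemma 7.1.** *There is a deterministic $\beta$ such that, with probability at least $0.99$, the input has spectrum inside $(0,1)$, has gap at least $\gamma$, and has the following property. For any $\widehat P$ within $\varepsilon$ of its leading projector, with lower-left block $\widehat P_{21}$, the matrix $\widehat Z=(\sqrt n/\omega)\,\Pi\widehat P_{21}X$ satisfies*
$$
\|\widehat Z-Z\|_F^2\le C\delta^2nq .
$$

*Proof.* We work on the event $\|G\|\le3\sqrt n$. There $\|N_0\|\le3\delta$ and $\|N_1\|\le3\omega g$.

**Choice of $\beta$.** Put $r=1+g$ and $\Phi=(r^2I-N_0^TN_0)^{-1}$. Off our event, define $\Phi$ by first truncating the singular values of $N_0$ at $3\delta$. This truncation is a projection onto a convex set, so it is $1$-Lipschitz in Frobenius norm.

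For a unit vector $x$, the quantity $x^T\Phi x$ is therefore a $C/\sqrt n$-Lipschitz function of $G$. By rotation invariance its law does not depend on $x$. Let $m=r^{-2}+O(\delta^2)$ be its median. Apply Gaussian concentration to a $1/4$-net of $9^q$ unit vectors in the span of $X$. With probability at least $0.999$,
$$
\|X^T\Phi X-mI\|\le C\sqrt{q/n}\le\delta g .
$$
The last step uses $\gamma\ge\delta^{-2}\sqrt{q/d}$, which follows from (7). Set $\beta=1/(rm)=r+O(\delta^2)$.

**Eigenvalues.** If $N_1$ is deleted, $\mathcal A$ becomes the direct sum of zero on $\mathcal K$ and an operator $H$ on $\mathbb R^n\oplus\mathcal K^\perp$. Direct multiplication gives
$$
(H-gI)\begin{pmatrix}r\Phi X\\N_0\Phi X\end{pmatrix}=\begin{pmatrix}X(\beta rX^T\Phi X-I)\\0\end{pmatrix}=O(\delta g).
$$
The block on the left has smallest singular value at least $1/r$. So $H$ has at least $q$ eigenvalues equal to $g+O(\delta g)$. It is also a rank-$q$ perturbation of an operator with spectrum below $-1/2$, so its other eigenvalues are below $-1/2$.

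Restoring $N_1$, the $q$ leading eigenvalues of $\mathcal A$ are $g+O(\delta g)$, and $\lambda_{q+1}(\mathcal A)\le3\delta g$. The whole spectrum lies in $[-1-C\delta,C\delta]$. This proves the claims about the spectrum and the gap, since rounding changes the matrix by at most $d^{-9}$ in norm.

**Eigenvectors.** Let $\binom{V_1}{V_2}$ hold orthonormal leading eigenvectors of $\mathcal A$, with eigenvalue matrix $\Lambda=g(I+O(\delta))$. Projecting the eigenvalue equation gives
$$
\Pi V_2\Lambda=N_1V_1,\qquad(I-\Pi)V_2(I+\Lambda)=N_0V_1,
$$
$$
(I-XX^T)V_1(I+\Lambda)=(I-XX^T)N^TV_2 .
$$
Hence $V_2=O(\delta)$ and $V_1=XX^TV_1+O(\delta)$. The square matrix $X^TV_1$ is thus within $O(\delta)$ of an orthogonal matrix, and $V_1V_1^TX=X+O(\delta)$.

The first equation also gives $\Pi V_2=N_1V_1/g+O(\delta\omega)$. Therefore
$$
\Pi V_2V_1^TX=N_1X/g+O(\delta\omega)=\frac\omega{\sqrt n}Z+O(\delta\omega).
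$$
Rounding moves the leading projector by at most $\varepsilon$, because $\gamma,\varepsilon\ge d^{-1/2}$. Since $\varepsilon=\delta\omega$, we get $\|\widehat Z-Z\|=O(\delta\sqrt n)$. This matrix has $q$ columns, and the lemma follows. $\square$

### 7.2 One masked column

A function has *degree at most $D$* if it is a sum of functions that each depend on at most $D$ variables.

The columns of $N$ are independent. Up to the factor $\delta/\sqrt n$, each has the form $u+\alpha v$. Here $u$ and $v$ are independent standard Gaussian vectors in $\mathcal K^\perp$ and $\mathcal K$ respectively, and
$$
\alpha=\omega g/\delta=8\gamma\varepsilon/\delta^2\le1/10 .
$$
Let $\mathcal W$ be the set of unit vectors $w\in\mathcal K$ with $\|w\|_\infty\le100\sqrt{(\log n)/n}$. Define
$$
L=10\sqrt q,\qquad D=\Big\lfloor\min\Big\{k,\ \frac{cL\sqrt n}{\alpha\log n}\Big\}\Big\rfloor .
$$

**Lemma 7.2.** *Suppose $y\in\mathcal K$ satisfies $\langle y,w\rangle\ge L$ for some $w\in\mathcal W$. Every measurable $f:\mathbb R^n\to\mathbb C$ of degree at most $D$ with $|f|\le1$ satisfies*
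$$
\big|\mathbb E\,f(u+\alpha v)\,e^{i\langle y,v\rangle}\big|\le e^{-L^2/4}.
$$

*Proof.* Write $v=v'+\theta w$, where $\theta\sim\mathsf N(0,1)$ is independent of $v'$. For real $t$, define
$$
F(t)=\mathbb E\,f(u+\alpha v'+\alpha tw)\,e^{i\langle y,v'\rangle}.
$$
Then $|F|\le1$ on the real line. We first show that $F$ is entire and grows slowly off this line.

For $S\subseteq\{1,\dots,n\}$, put
$$
f_S(x)=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}f(x_{S'},0).
$$
Then $f=\sum_Sf_S$, and $f_S=0$ for $|S|>D$. Consequently $\sum_S\|f_S\|_\infty\le(2n+1)^D$.

For $|S|\le D$, the covariance of $u_S$ is at least $\frac34I$, by (8). In the contribution of $f_S$ to $F$, move the shift $\alpha tw_S$ into the Gaussian density of $u_S$. This extends the contribution to an entire function of $t$, with modulus at most
$$
\|f_S\|_\infty\exp\big((\operatorname{Im}t)^2\alpha^2\|w_S\|^2\big).
$$
Since $\|w_S\|^2\le CD(\log n)/n$, we obtain $|F(t)|\le e^{CD\log n}$ on the strip $0\le\operatorname{Im}t\le\sqrt n/\alpha$.

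This strip contains the line $\operatorname{Im}t=L$. On that line, Hadamard's three-lines theorem and the choice of $D$ give
$$
|F(t)|\le\exp\Big(CD\log n\cdot\frac{\alpha L}{\sqrt n}\Big)\le e^{L^2/4}.
$$

The expectation in the lemma equals $\int F(t)e^{it\langle y,w\rangle}\varphi(t)\,dt$, where $\varphi$ is the standard normal density. Shifting the contour to $\operatorname{Im}t=L$ bounds it by $\exp(L^2/4-L^2+L^2/2)=e^{-L^2/4}$. $\square$

### 7.3 Proof of Theorem 2.2

Suppose an algorithm makes $T\le nD/8$ queries. The only random entries of the input are the $n^2$ rounded entries of $N$ and their symmetric copies. By the polynomial method [7], the expectation of any bounded function of the output has degree at most $2T$ in these entries. This holds for all values of the entries, whether or not they satisfy the promise.

Let $y$ be an $n\times q$ matrix, independent of everything else, with columns $y_a=700\,\xi_a$. Here the $\xi_a$ are independent standard Gaussian vectors in $\mathcal K$. We estimate
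$$
\Psi=\mathbb E\,e^{i\langle y,Z-\widehat Z\rangle}
$$
in two ways.

**Correctness makes $\Psi$ large.** The columns of $Z-\widehat Z$ lie in $\mathcal K$. Averaging over $y$ first and applying Lemma 7.1,
$$
\Psi=\mathbb E\exp\big(-\tfrac12\,700^2\|Z-\widehat Z\|_F^2\big)\ge\tfrac12e^{-C\delta^2nq}.\tag{9}
$$

**Few queries make $\Psi$ small.** The function $h(\xi)=\max_{w\in\mathcal W}\langle\xi,w\rangle$ is $1$-Lipschitz. With probability more than $1/2$, a standard Gaussian $\xi\in\mathcal K$ has $\|\xi\|\ge0.9\sqrt k$ and $\|\xi\|_\infty\le2\sqrt{\log n}$. In that case $\xi/\|\xi\|\in\mathcal W$. So the median of $h$ is at least $0.9\sqrt k$, and Gaussian concentration gives
$$
\mathbb P\big(h(\xi)<\sqrt k/2\big)\le e^{-0.08k}.
$$

Call group $a$ *good* if $h(\xi_a)\ge\sqrt k/2$. At least half the groups are good, except with probability $2^qe^{-0.04kq}\le e^{-nq/10^5}$. Fix a $y$ for which this holds.

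Let $a(j)$ be the group containing $j$, and let $v_j$ be column $j$ of $\Pi G$. Then
$$
e^{i\langle y,Z\rangle}=\prod_{j=1}^ne^{i\langle y^{(j)},v_j\rangle},\qquad y^{(j)}=\sqrt{q/n}\;y_{a(j)} .
$$
For $j$ in a good group, $h(y^{(j)})\ge350\sqrt{qk/n}\ge L$. So Lemma 7.2 applies to at least $n/2$ columns, which we also call good.

On the finite set of possible rounded columns, define the complex measure
$$
\nu_j(x)=\mathbb E\Big[e^{i\langle y^{(j)},v_j\rangle}\,\mathbf 1\{\text{rounded column }j\text{ equals }x\}\Big].
$$
It satisfies $\|\nu_j\|_1\le1$. For good $j$, Lemma 7.2 says that $\nu_j$ has norm at most $e^{-25q}$ as a functional on functions of degree at most $D$, with the supremum norm. By Hahn–Banach we can write
$$
\nu_j=\psi_j+e_j,\qquad\|e_j\|_1\le e^{-25q},\qquad\|\psi_j\|_1\le2,
$$
where $\psi_j$ annihilates every function of degree at most $D$.

Let $f=\mathbb E[e^{-i\langle y,\widehat Z\rangle}\mid\text{input}]$. Then $|f|\le1$, and $f$ has degree at most $nD/4$. For our fixed $y$, independence of the columns gives
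$$
\mathbb E\big[e^{i\langle y,Z-\widehat Z\rangle}\mid y\big]=(\nu_1\otimes\dots\otimes\nu_n)(f).
$$

Substitute $\nu_j=\psi_j+e_j$ for all good $j$ and expand. A function of at most $nD/4$ entries uses more than $D$ entries in at most $n/4$ columns. Hence every term with more than $n/4$ factors $\psi_j$ annihilates $f$. Each remaining term has at least $n/4$ factors $e_j$. There are at most $2^n$ terms, so
$$
\big|(\nu_1\otimes\dots\otimes\nu_n)(f)\big|\le2^n\,2^{n/4}\,e^{-25qn/4}\le e^{-nq}.
$$

Averaging over $y$ gives $|\Psi|\le2e^{-nq/10^5}$. This contradicts (9) when $\delta$ is a small enough absolute constant and $n$ is large. Therefore $T>nD/8$. Substituting the values of $D$, $L$ and $\alpha$ gives (7), and the theorem follows. $\square$

## Appendix: Proof of Lemma 5.4

We use three facts from [16].

- Since $|A_{ij}|\le1$, a unitary with $A/d$ as a block can be implemented with $O(1)$ queries.
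- For a real polynomial $f$ of degree $D$ bounded by $1/2$ on $[-1,1]$, a unitary with $f(A/d)$ as a block can be implemented with $O(D)$ queries.
- There is a polynomial of degree $O(\Delta^{-1}\log(1/\xi))$ that is bounded by $1$ on $[-2,2]$ and is within $\xi$ of the sign function on $[-2,2]\setminus(-\Delta,\Delta)$.

Fix a test point $s$ and take $\xi=1/(10d)$. Shifting and rescaling the sign polynomial gives $f:[-1,1]\to[0,1/2]$ of degree $\widetilde O(d/\eta)$ such that
$$
2f(\lambda/d)\le\xi\quad\text{for }\lambda\le s,\qquad2f(\lambda/d)\ge1-\xi/2\quad\text{for }\lambda\ge s+\eta/2 .
$$

Apply the corresponding unitary to half of a maximally entangled state. The flagged norm $a$ satisfies $4da^2=\sum_i(2f(\lambda_i/d))^2$. This sum is at most $q+0.1$ if $\lambda_{q+1}\le s$, and at least $q+0.9$ if $\lambda_{q+1}\ge s+\eta/2$. The values of $a$ in these two cases differ by $\Omega(1/\sqrt{dq})$.

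Amplitude estimation [8] determines $a$ to additive error $\Delta$, with constant confidence, in $O(1/\Delta)$ rounds. After $O(\log d)$ repetitions, we obtain a test that uses $\widetilde O(d^{3/2}\sqrt q/\eta)$ queries. With high probability it correctly reports either that $\lambda_{q+1}>s$ or that $\lambda_{q+1}<s+\eta/2$.

Run a binary search on a grid of spacing $\eta/2$ that extends beyond both ends of $[-1,1]$. It finds adjacent points $s-\eta/2$ and $s$ with the first and second report respectively. Then $\tau=s+\eta/2$ satisfies $\tau-\eta<\lambda_{q+1}<\tau$. $\square$
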